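\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf F}

\begin{document}
\title{Systems of polynomials with restricted coefficients and many real solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest number of nondegenerate real solutions of a system of $d$ polynomial equations in $d$ unknowns, of degree $n$ in each unknown and with all coefficients equal to $\pm1$, is $n^{d-1+\frac1{2d}}$ up to a power of $\log n$. The same exponent governs the solutions in $[0,1]^d$ for every periodic balanced sequence of sets of integer coefficients, including that of the Newman polynomials. We also show that the largest number of components of a real plane curve of degree $n$ with coefficients $\pm1$ lies between $cn^{5/4}$ and $Cn^{5/4}\log n$.
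\end{abstract}

\section{Acknowledgements}

The starting point of this work is the paper of Jacob and Nazarov \cite{JN}. The notion of a balanced sequence, the form of the Newman Decomposition Lemma used below, and the greedy control in Section \ref{row} come from there. Feeding rounding errors back through a filter is the idea of $\Sigma\Delta$ quantization, which G\"unt\"urk \cite{G} applied to power series with coefficients $\pm1$. The upper bound uses interpolation determinants in the spirit of Bombieri and Pila \cite{BoP}, the familiar Bergman kernel method of counting dimensions (see, e.g., \cite{Be}), and a height bound of Mart\'inez and Sombra \cite{MS}. The combinatorial argument in the Appendix is due to Alon, Ben-David, Cesa-Bianchi, and Haussler \cite{ABCH}.

\section{Introduction}

Let $A\ge1$ and let $\mathcal E=(E_k)_{k\ge0}$ be a sequence of nonempty closed subsets of $[-A,A]$. Denote by $\mathcal P_n^d(\mathcal E)$ the class of polynomials
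$$
P(x_1,\dots,x_d)=1+\sum_{k\in\{0,\dots,n\}^d\setminus\{0\}}\eps_k\,x_1^{k_1}\cdots x_d^{k_d},\qquad \eps_k\in E_{k_1}\,.
$$
The main examples are the Littlewood polynomials, $E_k=\{-1,1\}$, and the Newman polynomials with the sign of $x_1$ reversed, $E_k=\{0,(-1)^k\}$. A solution of $P_1=\dots=P_d=0$ is {\em nondegenerate} if the Jacobian does not vanish at it. How many nondegenerate solutions can such a system have in $[0,1]^d$?

For $d=1$ the question goes back to Bloch and P\'olya \cite{BlP}. The number of roots is $O(\sqrt n)$ by \cite{BEK}, and Jacob and Nazarov \cite{JN} constructed polynomials with $c\sqrt n$ distinct roots under the following condition.

\begin{definition}
The sequence $\mathcal E$ is {\em balanced} with parameters $M\in\mathbb N$ and $a>0$ if $\sum\min E_k\le-a$ and $\sum\max E_k\ge a$ whenever $k$ runs over $M$ consecutive positive integers.
\end{definition}

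Much less seems to be known for $d\ge2$. B\'ezout's bound is of order $n^d$. D'Andrea, Galligo, and Sombra \cite{DGS} proved an Erd\H os--Tur\'an theorem for systems, which gives $n^{d-\frac13+o(1)}$ for Littlewood systems with nonzero directional resultants. In the other direction, separating the variables and using \cite{JN} gives only about $n^{d/2}$ solutions.

Unlike in one variable, the size of the coefficients alone imposes no useful restriction. Take
$$
P_1=1-\tfrac23(y+y^2)+\tau f(x),\qquad P_2=P_1+\tau g(y),\qquad \tau=2^{-n-2},
$$
where $f,g$ are monic of degree $n$, vanish at $0$, and have $n-1$ simple roots in $(0,1)$. If these roots of $g$ are close enough to the positive root of $1-\frac23(y+y^2)$, the system has $(n-1)^2$ nondegenerate solutions in the unit square, although all its coefficients lie in $[-1,1]$. An upper bound must therefore use arithmetic.

The following theorem determines the exponent in every dimension.

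\begin{theorem}\label{main}
Let $d\ge2$ and let $n$ be large.

{\rm(a)} Let $P_1,\dots,P_d$ have degree at most $n$ in each variable and integer coefficients in $[-A,A]$, and let $P_1(0)\ne0$. Then the system has at most
$$
C(d,A)\,n^{d-1+\frac1{2d}}(\log n)^{2-\frac2d}
$$
nondegenerate solutions in $[0,1]^d$.

{\rm(b)} If $\mathcal E$ is periodic and balanced, then there are $P_1,\dots,P_d\in\mathcal P_n^d(\mathcal E)$ with at least
$$
c(d,\mathcal E)\,n^{d-1+\frac1{2d}}(\log n)^{-8}
$$
nondegenerate common zeros in $(0,1)^d$.
\end{theorem}

For Littlewood polynomials the substitutions $x_j\mapsto\pm x_j^{\pm1}$ extend (a) to the whole of $\R^d$. In the plane we also obtain the counterpart of Harnack's theorem, according to which a curve of degree $n$ with unrestricted coefficients can have about $n^2/2$ components.

\begin{theorem}\label{curves}
For large $n$, the largest number of connected components of a curve $\sum_{i+j+k=n}\pm x^iy^jz^k=0$ in the real projective plane is between $cn^{5/4}$ and $Cn^{5/4}\log n$. Moreover, for $d=2$, Theorem \ref{main}{\rm(b)} holds for every balanced $\mathcal E$ and without the logarithmic factor.
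\end{theorem}

We do not know the correct powers of $\log n$, or the analogue of Theorem \ref{curves} for hypersurfaces in three or more variables.

Here is the plan. In Section \ref{jensen} we show that the complex hypersurface $P_1=0$ has only about $\sqrt n$ sheets near the real cube. Section \ref{determinants} shows that interpolation determinants on such a hypersurface are very small, and Section \ref{upper} compares this with their arithmetic nature to prove (a). Section \ref{row} contains the one-variable rounding procedure. In Section \ref{sheets} we use it to build a large family of polynomials with almost $\sqrt n$ real sheets each. Section \ref{separation} shows that the sheets of different members cannot be too close, and Section \ref{forcing} turns this into many solutions, proving (b). Plane curves are treated in Section \ref{plane}.

Throughout, $n$ is large, $c,C>0$ do not depend on $n$, $\|P\|_1$ is the sum of the absolute values of the coefficients of $P$, and
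$$
\alpha=n^{-1/2},\qquad\beta=n^{-1/(2d)},\qquad b_t(z)=\frac{z-t}{1-tz}\,.
$$

\section{The Jensen estimate}\label{jensen}

Put $\kappa=\frac1{100d}$. We cover $[0,1]$ by $O(\log n)$ intervals $J$, each with a base point $1-w_J$ and a length $r_J$. The {\em last} interval is $[1-\alpha,1]$, with $w_J=r_J=\alpha$. The others are $[1-w_J-r_J,1-w_J]$, where $w_J=\alpha(1+\kappa)^j\le1$, $j\ge0$, and $r_J=\kappa w_J$.

A {\em cell} is a product $J_1\times\dots\times J_d$, and its {\em width} is $w=\min_iw_{J_i}$. Summing a geometric progression, we get
\begin{equation}\label{widths}
\sum_{\rm cells}\frac1w\le C\sqrt n\,(\log n)^{d-1}.
\end{equation}
In a given cell we use the coordinates $\zeta\in\mathbb C^d$ defined by $x_i=1-w_{J_i}+d\,r_{J_i}\zeta_i$, and write $B_R=\{|\zeta|<R\}$. The cell lies in $B_1$.

\begin{lemma}\label{volume}
Let $P$ have degree at most $n$ in each variable and coefficients in $[-A,A]$, and let $|P(0)|\ge1$. In the coordinates of a cell of width $w$, the polynomial $P$ and all monomials of degree $O(n)$ are bounded by $e^{C/w}$ in $B_{10}$, and the $(2d-2)$-dimensional volume of $\{P=0\}\cap B_4$ is at most $C/w$.
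\end{lemma}

\begin{proof}
If some $J_i$ is the last interval, then $w=\alpha$ and all $|x_i|\le1+10d\alpha$ in $B_{10}$, which gives the bound $e^{C\sqrt n}$. Otherwise all $|x_i|\le1-0.9w$, so $|P|\le A(0.9w)^{-d}$ and the monomials are bounded by $1$.

We claim that $\sup_{B_1}|P|\ge e^{-C/w}$. If $w=1$, then $\zeta=0$ is the origin and the claim is clear. Otherwise put $p=1-w$ and
$$
f(t)=P\bigl(\tfrac tp(1-w_{J_1}),\dots,\tfrac tp(1-w_{J_d})\bigr).
$$
The points with $|t-p|\le\kappa w$ are mapped into $B_1$, and $|f(t)|\le A(1-|t|)^{-d}$ in the unit disk. On the boundary of $\Omega=\{|t-\frac13|<\frac23\}$ we have $|1-t|^2=2(1-|t|^2)\le4(1-|t|)$. Hence $g(t)=(1-t)^{2d}f(t)/(4^dA)$ satisfies $|g|\le\min(1,|f|)$ in $\Omega$, and $|g(0)|\ge c$.

Let $q=1-\frac32w$. The map $\varphi(t)=b_q(\frac{3t-1}2)$ sends $\Omega$ onto the unit disk and $p$ to $0$. The set $\{|\varphi|\le\kappa/3\}$ lies in $\{|t-p|\le\kappa w\}$, and
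$$
1-|\varphi(0)|^2=\frac{3(1-q^2)}{4(1+q/2)^2}\ge\frac w4\,.
$$
The three circles theorem now gives $|g(0)|\le(\max_{|\varphi|\le\kappa/3}|g|)^{cw}$, which proves the claim.

Finally, apply the Jensen formula in $\mathbb C^d$ to the ball of radius $9$ about a point of $B_1$ where $|P|\ge e^{-C/w}$. It bounds the volume of the zero set in the concentric ball of radius $5$ by $C/w$, and that ball contains $B_4$.
\end{proof}

\section{Determinants on a hypersurface}\label{determinants}

\begin{lemma}\label{det}
Let $X\subset B_4\subset\mathbb C^d$ be an analytic hypersurface of volume at most $D$. If $z_1,\dots,z_N\in X\cap B_1$ and $f_1,\dots,f_N$ are holomorphic and bounded by $1$ in $B_4$, then
$$
\log|\det(f_j(z_i))|\le2N\log(3N)-c(d)\,N\Bigl(\frac ND\Bigr)^{\frac1{d-1}}.
$$
\end{lemma}

\begin{proof}
We use the mean value inequality on analytic sets: if $u$ is holomorphic, $z\in X$, and the ball $B(z,r)$ lies in $B_4$, then
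$$
|u(z)|^2\le\frac{(d-1)!}{(\pi r^2)^{d-1}}\int_{X\cap B(z,r)}|u|^2.
$$
It holds because $X$ is a minimal variety of density at least $1$ on which $|u|^2$ is subharmonic; see \cite[\S17]{S}.

Put $\gamma=e(d-1)!/\pi^{d-1}$ and define $T$ by $4\gamma DT^{d-1}=N$. We prove the bound $2N\log(3N)-2TN$. It is trivial if $T<1$, so let $T\ge1$. We may also assume that the determinant is nonzero. Then
$$
\|g\|^2=\int_X|g|^2e^{-T|\zeta|^2}
$$
is a Hilbert norm on the $N$-dimensional span of the $f_j$. The mean value inequality for $u(\zeta)=g(\zeta)e^{-T\langle\zeta-z,z\rangle}$ and $r=T^{-1/2}$ yields
\begin{equation}\label{point}
|g(z)|^2e^{-T|z|^2}\le\gamma T^{d-1}\|g\|^2,\qquad z\in X\cap B_3.
\end{equation}
Therefore $\sum_j|g_j(z)|^2e^{-T|z|^2}\le\gamma T^{d-1}$ for any orthonormal basis $(g_j)$, and the quadratic form $\int_{X\cap B_3}|g|^2e^{-T|\zeta|^2}$ has trace at most $N/4$. So it is at most $\frac12\|g\|^2$ on a subspace of dimension at least $N/2$. For $g$ in this subspace,
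$$
\|g\|^2\le2\int_{X\setminus B_3}|g|^2e^{-T|\zeta|^2}\le2De^{-9T}\sup|g|^2,
$$
and \eqref{point} gives $|g(z_i)|\le\sqrt N e^{-4T}\sup|g|$. It follows that at least $N/2$ singular values of the matrix $(f_j(z_i))$ are at most $N^{3/2}e^{-4T}$. The others are at most $N$.
\end{proof}

\section{The upper bound}\label{upper}

Let $h$ be the absolute logarithmic Weil height. For a finite Galois invariant set $Z\subset\overline{\mathbb Q}^{\,d}$, put $H(Z)=\sum_{z\in Z}\sum_jh(z_j)$. If $a_j\in\mathbb N$ is such that $a_j\prod_{z\in Z}(t-z_j)$ is a primitive integer polynomial, then $H(Z)$ is the sum of the logarithmic Mahler measures of these $d$ polynomials, i.e.,
$$
e^{H(Z)}=\prod_j\Bigl[a_j\prod_{z\in Z}\max(1,|z_j|)\Bigr].
$$

\begin{proposition}
Let $P$ be as in Lemma \ref{volume} and let it vanish on $Z$. Suppose that $H(Z)\le Cn^{d-1}\log n$ and that every function on $Z$ is the restriction of a polynomial of total degree at most $m\le Cn$. Then
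$$
|Z\cap[0,1]^d|\le C'n^{d-1+\frac1{2d}}(\log n)^{2-\frac2d}.
$$
\end{proposition}

\begin{proof}
By assumption, $|Z|\le(m+1)^d$, and there are $|Z|$ monomials of degree at most $m$ whose values on $Z$ form a matrix with determinant $\Delta\ne0$. The Galois group permutes the rows, so $\Delta^2\in\mathbb Q$. For every prime $p$, the ultrametric inequality and the Gauss lemma give
$$
|\Delta|_p\le\prod_{z,j}\max(1,|z_j|_p)^m=|a_1\cdots a_d|_p^{-m}.
$$
Thus $(a_1\cdots a_d)^{2m}\Delta^2$ is a nonzero integer.

Divide the row of $z$ by $\prod_j\max(1,|z_j|)^m$. The new matrix has entries bounded by $1$ and determinant at least $e^{-mH(Z)}$ in absolute value. The rows of the points in $[0,1]^d$ have not changed.

Let there be $N$ such points. Assign each to a cell containing it, and let the cell number $l$, of width $w_l$, receive $N_l$ points. Let $V_l$ be the largest absolute value of an $N_l\times N_l$ minor in the corresponding rows. The Laplace expansion gives $e^{-mH(Z)}\le|Z|!\prod_lV_l$, so $\sum_l\log V_l\ge-Cn^d\log n$. On the other hand, Lemmas \ref{volume} and \ref{det} give
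$$
\log V_l\le C\sqrt n\,N_l-cN_l^{\frac d{d-1}}w_l^{\frac1{d-1}}.
$$
By H\"older's inequality and \eqref{widths},
$$
N^d\le\Bigl(\sum_lN_l^{\frac d{d-1}}w_l^{\frac1{d-1}}\Bigr)^{d-1}\sum_l\frac1{w_l}
\le C\bigl(n^d\log n+\sqrt n\,N\bigr)^{d-1}\sqrt n\,(\log n)^{d-1}.
$$
If the first term in the parentheses is the larger one, this is the desired bound. Otherwise $N\le Cn^{d/2}(\log n)^{d-1}$, which is better.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
A nondegenerate solution on a coordinate hyperplane is a nondegenerate solution of some $d-1$ of the equations restricted to that hyperplane. By B\'ezout's theorem there are $O(n^{d-1})$ of those.

Let $Z$ be the set of all nondegenerate solutions in $(\mathbb C\setminus\{0\})^d$. The arithmetic Bernstein--Kushnirenko inequality (\cite{MS}, Theorem 1.1 and the bound displayed after it, taken with the canonical metric) says in our situation that the isolated solutions with nonzero coordinates satisfy
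$$
\sum_zh(1:z_1:\dots:z_d)\le d!\,n^{d-1}\sum_{i=1}^d\log\|P_i\|_1.
$$
Hence $H(Z)\le Cn^{d-1}\log n$.

For $z\in Z$, write $P_i(x)=\sum_j(x_j-z_j)P_{ij}(x)$ with $\deg P_{ij}\le dn$. The polynomial $\det(P_{ij})$ equals the Jacobian at $z$ and vanishes at all other solutions. So the proposition applies with $P=P_1$ and $m=d^2n$.
\end{proof}

\section{Rounding one row}\label{row}

For $0<\tau\le\frac1{10}$, put
$$
I(\tau)=[1-\tfrac52\tau,1-\tfrac32\tau],\qquad D(\tau)=\{z:|z-(1-2\tau)|\le\tau\}.
$$
The identity $1-|b_t(z)|^2=(1-t^2)(1-|z|^2)/|1-tz|^2$ shows that
\begin{equation}\label{blaschke}
|b_t(z)|\le e^{-1/50}\qquad\text{for }t\in I(\tau),\ z\in D(\tau).
\end{equation}

We need the Newman Decomposition Lemma \cite[Lemma 3]{JN} in the following form. For every $\delta>0$ there is $\eta>0$ such that any finitely many points of $(0,1)$ with product at least $1-\eta$ are zeros of a real power series
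$$
\Phi(t)=1-t-\sum_{j\ge1}\phi_jt^j,\qquad\sum_j|\phi_j|<\delta.
$$

\begin{lemma}\label{round}
Given $A,M,a$, there are $\delta,c_0\in(0,1)$ such that the following holds for large $n$. Let $\mathcal E$ be balanced with parameters $M,a$, and let $1\le K\le\log^2n$ and $m\ge\frac n{5K}$ be integers. Prescribe $\eps_0$ and $\eps_k$, $k>m$, arbitrarily in $[-A,A]$. Then for any $g_k\in[-\delta,\delta]$ one can choose $\eps_k\in E_k$, $1\le k\le m$, so that
$$
\Bigl|\sum_{k\ge0}(\eps_k-g_k)x^{Kk}\Bigr|\le e^{-c_0\sqrt n/K}\qquad\text{on }D(\alpha).
$$
\end{lemma}

\begin{proof}
Put $\Lambda=M(A+1)$ and $\delta=\min(1,a/M)/(\Lambda+1)$. Take $s=\lfloor\eta\sqrt n/(3K)\rfloor$ distinct points of $I(\alpha)$. The product of their $K$-th powers is at least $1-\eta$, so we may let $\Phi$ vanish at these powers. Since $|\Phi|\le3$ in the unit disk, \eqref{blaschke} gives $|\Phi(x^K)|\le3e^{-s/50}$ on $D(\alpha)$.

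Set $\psi_0=\eps_0-g_0$ and, for $1\le k\le m$,
$$
\psi_k=\psi_{k-1}+\eps_k+\Bigl[\sum_{j=1}^k\phi_j\psi_{k-j}-g_k\Bigr],
$$
where $\eps_k=\min E_k$ if $\psi_{k-1}\ge0$ and $\eps_k=\max E_k$ otherwise.

We check by induction that $|\psi_k|\le\Lambda$. As long as this holds, the bracket is at most $\min(1,a/M)$ in absolute value. A run of nonnegative values of $\psi$ therefore starts at a value at most $A+1$. During the run, $\psi$ does not increase over any block of $M$ steps, and the at most $M-1$ remaining steps add at most $A+1$ each. Runs of negative values are treated in the same way.

The coefficients of $\Phi(t)\sum_{k\le m}\psi_kt^k$ equal $\eps_k-g_k$ for $k\le m$, and all of them are bounded by $3\Lambda$. So the sum in the lemma is at most $C\alpha^{-1}(e^{-s/50}+e^{-\alpha Km})$ on $D(\alpha)$.
\end{proof}

\section{Sheets}\label{sheets}

We begin the proof of Theorem \ref{main}(b). Enlarging $M$, we may assume that it is a period of $\mathcal E$. Denote the variables by $x$ and $y=(y_1,\dots,y_{d-1})$, and call the coefficient of $y^k$, a polynomial in $x$, a {\em row}. Put
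$$
\omega=\exp\bigl(-\sqrt n/\log^2n\bigr),\qquad s=\lfloor\sqrt n/\log^4n\rfloor,\qquad Q=I(\beta)^{d-1}.
$$
All factors of size $n^{O(s)}$ below are $\omega^{-o(1)}$.

Choose $k_*\in\{1,\dots,M\}$ such that $E_{k_*}$ contains two numbers $e_*$ and $e_*+\lambda$ with $\lambda>0$. Choose a multiple $M'$ of $M$ with $aM'/M\ge a+2A$. Call the exponents $k_*+M'j\le n$, $j\ge0$, of $x$ {\em reserved}. If we replace the sets $E_k$ at the reserved exponents by any of their one-point subsets, the sequence is still balanced with parameters $M',a$. Thus Lemma \ref{round}, with $K=1$ and $m=n$, completes any assignment of the reserved coefficients to an admissible row that approximates a given series with coefficients in $[-\delta,\delta]$ within $\omega$ on $D(\alpha)$.

Take points $t_1,\dots,t_s\in I(\alpha)$ with spacing $\alpha/s$ and put
$$
g(x)=\delta2^{-s}\prod_i(x-t_i),\qquad\gamma_i=g'(t_i),\qquad D_i=\{|x-t_i|\le\omega^{1/4}\}.
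$$
Note that $n^{-2s}\le|\gamma_i|\le n$. We fix once and for all the row at $y^0$. It has constant term $1$ and reserved coefficients $e_*$, and it approximates $g$ within $\omega$. By Rouch\'e's theorem it has exactly one zero $\xi_i$ in $D_i$, and this zero is real.

Next we split the reserved coefficients into disjoint groups. Let $J=\lceil1000\log n\rceil$. Our indices are the $L=2dJ$ triples
$$
l=(j,v,\sigma),\qquad0\le j<J,\quad0\le v\le d-1,\quad\sigma\in\{0,1\},
$$
numbered by $\iota(l)\in\{0,\dots,L-1\}$. Put $K=M'L$, $N=K\lceil\sqrt n/(10K)\rceil$, $y_0=1$, and
$$
q_l(x)=x^{k_*+M'\iota(l)+jN},\qquad u_l=\lambda q_l(x)y_v.
$$

\begin{lemma}\label{code}
There is a set $\mathcal R$ of polynomials in $x^K$ with coefficients $0,1$ and degree at most $n/4$ in $x$ such that $\log|\mathcal R|\ge cn/\log^6n$ and, for distinct $R,R'\in\mathcal R$,
$$
\max_{D(\alpha)}|R-R'|\le\omega^{2/5},\qquad\max_i|R(\xi_i)-R'(\xi_i)|\ge\omega.
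$$
\end{lemma}

\begin{proof}
The points $\xi_i^K$ are $\frac1n$-separated. Hence every vector in $(3\omega\Z\cap[0,\omega^{1/2}])^s$ is the vector of values at these points of a polynomial of degree less than $s$ with coefficients bounded by $s(2n)^s\omega^{1/2}$. Approximate this polynomial by Lemma \ref{round} with $m=\lceil n/(5K)\rceil$, using coefficients $\pm\frac12$ up to the index $m$ and $0$ afterwards. The error is at most $\omega$ because $K=O(\log n)$. It remains to add $\frac12\sum_{k\le m}x^{Kk}$.
\end{proof}

Let $\mathcal F$ consist of all polynomials $\sum R_k(x)y^k$, where $k$ runs over $\{1,\dots,n-1\}^{d-1}$ and $R_k\in\mathcal R$. Then
\begin{equation}\label{entropy}
\log|\mathcal F|\ge cn^d/\log^6n.
\end{equation}
Fix $F^0\in\mathcal F$. Let $P^0\in\mathcal P_n^d(\mathcal E)$ have as its reserved coefficients those of $\sum_lu_lF^0$ increased by $e_*$. Its row at $y^0$ is the one already chosen, and we complete all other rows so that they approximate $0$ within $\omega$.

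For a tuple $\bF=(F_l)\in\mathcal F^L$, put
$$
P_\bF=P^0+\sum_lu_l(F_l-F^0).
$$
Different $l$ use reserved exponents from different residue classes modulo $K$, so $P_\bF\in\mathcal P_n^d(\mathcal E)$.

For $x\in D(\alpha)$ and $y$ in the closed unit polydisk, we have $|P_\bF-g|\le\omega^{1/3}$ and $|F-F'|\le\omega^{1/3}$ for all $F,F'\in\mathcal F$. By the Cauchy estimates, for $x\in D_i$,
\begin{equation}\label{dx}
\partial_xP_\bF=(1+o(1))\gamma_i,\qquad|\partial_x(F-F')|\le n\omega^{1/3}.
\end{equation}
Also $|g|=\omega^{1/4+o(1)}$ on $\partial D_i$. So $P_\bF(\cdot,y)$ has exactly one zero $\xi_{\bF,i}(y)$ in $D_i$. It is holomorphic in $y$, real for real $y$, and equal to $\xi_i$ at $y=0$. We call its graph a {\em sheet} of $P_\bF$.

For a polynomial $G$, write
$$
G_{\bF,i}(y)=G(\xi_{\bF,i}(y),y),\qquad\|G\|_\bF=\max_i\max_Q|G_{\bF,i}|.
$$
Evaluating $P_\bF$ on a sheet of $P_{\bF'}$ in two ways, we get
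\begin{equation}\label{shift}
(1+o(1))\gamma_i(\xi_{\bF',i}-\xi_{\bF,i})=\Bigl[\sum_lu_l(F_l-F'_l)\Bigr]_{\bF',i}\qquad\text{on }Q.
\end{equation}

\section{Separation}\label{separation}

The next lemma is where the value of $\beta$, and with it the exponent, comes from.

\begin{lemma}\label{sep}
For distinct $F,F'\in\mathcal F$ and any tuple $\bF$, we have $\|F-F'\|_\bF\ge e^{-Cn\beta}$.
\end{lemma}

\begin{proof}
Write $G=F-F'=\sum_kG_k(x)y^k$. Let $\nu\le dn$ be the least total degree of an exponent $k$ with $G_k\not\equiv0$, and let $k^*$ be the lexicographically largest such exponent of total degree $\nu$. By Lemma \ref{code}, $|G_{k^*}(\xi_i)|\ge\omega$ for some $i$.

The function $\Gamma=G_{\bF,i}$ is bounded by $1$ in the unit polydisk. Its lowest homogeneous part is $\sum_{|k|=\nu}G_k(\xi_i)y^k$. The Mahler measure of this part is at least the absolute value of its lexicographically leading coefficient, hence at least $\omega$.

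Put $r=1-2\beta$. Apply the Schwarz lemma and Jensen's inequality to $t\mapsto\Gamma(ty)$ for each $y$ in the torus $\mathbb T^{d-1}$, and average over $y$. We find that
$$
\log\frac{r^\nu}{|\Gamma(ry)|}\ge0\quad\text{and}\quad\int_{\mathbb T^{d-1}}\log\frac{r^\nu}{|\Gamma(ry)|}\le\log\frac1\omega\le\sqrt n.
$$
The part of the torus where all $|y_j-1|\le\beta/2$ has measure at least $c\beta^{d-1}$. At some point of it the integrand is therefore at most $C\sqrt n\,\beta^{1-d}=Cn\beta$. Since $r^\nu\ge e^{-Cn\beta}$, we have found a point whose coordinates are all within $\beta/2$ of $r$ and at which $|\Gamma|\ge e^{-Cn\beta}$.

By the two constants theorem, a holomorphic function $f$ bounded by $1$ in $D(\beta)$ satisfies $|f(z)|\le(\max_{I(\beta)}|f|)^c$ for $|z-r|\le\beta/2$, with an absolute $c>0$. Applying this to one variable at a time, we obtain $\max_Q|\Gamma|\ge e^{-Cn\beta}$.
\end{proof}

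Identify $F\in\mathcal F$ with the constant tuple $(F,\dots,F)$, and put
$$
\operatorname{dist}(F,F')=\max_i\max_Q|\gamma_i|\,|\xi_{F,i}-\xi_{F',i}|.
$$
On the real sheets over $Q$ we have $c\le\sum_lu_l\le C\log n$. So \eqref{shift} gives
\begin{equation}\label{compare}
c\|F-F'\|_{F'}\le\operatorname{dist}(F,F')\le C\log n\,\|F-F'\|_{F'}.
\end{equation}
Thus $\mathcal F$ is a metric space in which all nonzero distances lie in $[2^{-j_0},1)$, where $j_0\le Cn\beta$.

Let $S(\theta)$ be the largest size of a subset of $\mathcal F$ with pairwise distances at least $\theta$. As $S(1)=1$ and $S(2^{-j_0})=|\mathcal F|$, there is $\theta\in[2^{-j_0},1]$ with $S(\theta)\ge|\mathcal F|^{1/j_0}S(2\theta)$. The space is covered by $S(2\theta)$ balls of radius $2\theta$. By \eqref{entropy}, one of these balls contains a set $\mathcal C$ such that
\begin{equation}\label{cluster}
\log|\mathcal C|\ge\frac{cn^{d-1}}{\beta\log^6n},\qquad\theta\le\operatorname{dist}(F,F')\le4\theta\quad\text{for distinct }F,F'\in\mathcal C.
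\end{equation}

From now on all tuples belong to $\mathcal C^L$. Fix $F_*\in\mathcal C$. By \eqref{compare}, $\|F-F_*\|_{F_*}\le C\theta$ for $F\in\mathcal C$. So \eqref{shift} shows that $|\gamma_i||\xi_{\bF,i}-\xi_{F_*,i}|\le C\theta\log n$ on $Q$ for every tuple $\bF$. Together with \eqref{dx} and \eqref{compare}, this gives, for every nonzero $G\in\mathcal C-\mathcal C$ and all tuples $\bF,\bF'$,
\begin{equation}\label{stable}
\max_Q|G_{\bF,i}-G_{\bF',i}|\le\omega^{1/4}\theta,\qquad\frac{c\theta}{\log n}\le\|G\|_\bF\le C\theta.
\end{equation}

\section{Forcing solutions}\label{forcing}

We need two auxiliary facts.

\begin{lemma}\label{markov}
Let $f$ be holomorphic and bounded by $1$ in the unit polydisk, and let $|f|\le\tau$ on $Q$, where $\tau\ge e^{-n}$. Then the first and second partial derivatives of $f$ are bounded by $n^9\tau$ on $Q$.
\end{lemma}

\begin{proof}
The Taylor polynomial of degree $n^2$ in each variable approximates $f$ and these derivatives within $e^{-n}$ on $Q$. By Markov's inequality, each differentiation multiplies its maximum on $Q$ by at most $2n^4/\beta$, and $\beta^{-2}\le\sqrt n$.
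\end{proof}

\begin{lemma}\label{shatter}
Let $\mathcal N$ and $\Sigma$ be finite sets, and let some pairs of distinct elements of $\Sigma$ be called far. Let $\mathcal C$ be a nonempty family of maps $\mathcal N\to\Sigma$, any two of which take far values at some point. Then there are a set $\mathcal S\subset\mathcal N$ with
$$
|\mathcal S|\ge\frac{\log_2|\mathcal C|}{\log_2^2(3|\mathcal N||\Sigma|^2)}
$$
and far pairs $\{\mathbf a_p,\mathbf b_p\}$, $p\in\mathcal S$, such that every choice of one element from each pair is realized on $\mathcal S$ by a member of $\mathcal C$.
\end{lemma}

The proof is in the Appendix.

Let $\mathcal N$ consist of the pairs $p=(i,z)$, where $1\le i\le s$ and $z\in Q\cap n^{-12}\Z^{d-1}$ is at distance at least $n^{-12}$ from $\partial Q$. By the {\em jet} of a function we mean its value and gradient. The {\em label} of $F\in\mathcal C$ at $(i,z)$ is the jet of $\theta^{-1}(F-F_*)_{F_*,i}$ at $z$, rounded to $n^{-50}\Z^d$. Two labels are far if their value entries differ by at least $1/n$.

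By \eqref{stable} and Lemma \ref{markov}, the entries of the labels are bounded by $n^{10}$, so there are $n^{O(1)}$ labels. For the same reason, any two members of $\mathcal C$ have far labels at some point of $\mathcal N$. Lemma \ref{shatter} and \eqref{cluster} provide pairs $\{\mathbf a_p,\mathbf b_p\}$ on a set $\mathcal S$ with
$$
|\mathcal S|\ge cn^{d-1+\frac1{2d}}(\log n)^{-8}.
$$
We shall place one solution near each $p\in\mathcal S$.

Let $F^1_l\in\mathcal C$ have all the labels $\mathbf a_p$ if $\sigma=0$, and all the labels $\mathbf b_p$ if $\sigma=1$. Put $\bF^1=(F_l^1)$ and $P_1=P_{\bF^1}$. Given any bits $\chi_{l,p}\in\{0,1\}$, we can choose $F_l\in\mathcal C$ whose label at $p$ is that of $F_l^1$ when $\chi_{l,p}=0$ and the other element of the pair when $\chi_{l,p}=1$. On the $i$-th sheet of $P_1$ we then have
$$
f_i:=\frac1{\lambda\theta}(P_\bF)_{\bF^1,i}=\sum_lq_l(\xi_{\bF^1,i}(y))\,y_v\,\frac{(F_l-F^1_l)_{\bF^1,i}}\theta\,.
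$$
Let $p=(i,z)\in\mathcal S$. By \eqref{stable} and Lemma \ref{markov}, the last fraction has the jet $(-1)^\sigma\chi_{l,p}(\mathbf b_p-\mathbf a_p)+O(n^{-50})$ at $z$. Since the sheet stays in $D_i$ over the whole polydisk, the first factor has the jet of the constant $q_l(t_i)$ up to $O(\omega^{1/5})$. Hence, up to $O(n^{-49})$, the jet of $f_i$ at $z$ is that of the product of the affine function
$$
\ell_p(y)=\sum_l(-1)^\sigma\chi_{l,p}\,q_l(t_i)\,y_v
$$
and a function with the jet $\mathbf b_p-\mathbf a_p$.

For fixed $v,\sigma$, the sequence $q_{(j,v,\sigma)}(t_i)$ starts at $1-o(1)$, has consecutive ratios in $[0.7,0.9]$, and ends below $n^{-100}$. The greedy algorithm therefore approximates any number in $[0,1]$ by a subsum within $n^{-100}$. Thus we can choose the bits, independently for each $p$, so that the coefficients of $\ell_p$ are within $n^{-100}$ of any prescribed numbers in $[-1,1]$.

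For $k=1,\dots,d-1$, prescribe the affine function $y_k-z_k$ at each $p=(i,z)\in\mathcal S$, and call the resulting polynomial $P_{k+1}$. Let $h_p$ be the value entry of $\mathbf b_p-\mathbf a_p$, so that $|h_p|\ge1/n$. The map
$$
\mathbf f=\frac1{\lambda\theta h_p}\bigl((P_2)_{\bF^1,i},\dots,(P_d)_{\bF^1,i}\bigr):Q\to\R^{d-1}
$$
satisfies $\mathbf f(z)=O(n^{-48})$ and $\mathbf f'(z)=\mathrm{Id}+O(n^{-48})$. Since $|f_i|\le C\log n$ on $Q$, Lemma \ref{markov} bounds the second derivatives of $\mathbf f$ by $n^{11}$.

So $y\mapsto y-\mathbf f(y)$ is a contraction of the closed ball $|y-z|\le n^{-13}$ into itself, and $\mathbf f$ has a nondegenerate zero there. Because $\partial_xP_1\ne0$ on the sheet, this gives a nondegenerate solution of $P_1=\dots=P_d=0$ in $(0,1)^d$. Different $p$ use different sheets or disjoint balls. Theorem \ref{main} is proved.

\section{Plane curves}\label{plane}

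We now prove Theorem \ref{curves}. Here $d=2$ and $\beta=n^{-1/4}$.

\medskip
{\em The upper bound.} The projective plane is covered by $12$ copies of the unit square, obtained by permuting the coordinates and changing their signs. It therefore suffices to count the components of $\{P=0\}\cap[0,1]^2$ for an integer polynomial $P$ as in Lemma \ref{volume}. Only $O(n)$ of them meet the boundary of the square.

By the implicit function theorem, a leftmost point of any other component satisfies $F=\partial_yF=0$ for some irreducible factor $F\in\Z[x,y]$ of $P$ that depends on $y$. Let $Z$ be the union of the complex solution sets of these systems, and let $\widetilde P$ be the product of the distinct factors $F$ depending on $y$. The coprime polynomials $\widetilde P$ and $\partial_y\widetilde P$ vanish on $Z$. The intersection points of two plane curves of degrees $m_1,m_2$ without common components impose independent conditions on polynomials of degree at most $m_1+m_2$. So the interpolation hypothesis of the proposition holds with $m=4n$.

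To estimate the height, let $F$ have multiplicity $\mu$ in $P$, and put $G=\partial_y^\mu P/\mu!$. Then
$$
G\equiv(\partial_yF)^\mu\,P/F^\mu\pmod F.
$$
So $G$ is an integer polynomial coprime to $F$ that vanishes wherever $F=\partial_yF=0$, and $\|G\|_1\le n^\mu\|P\|_1$.

The first coordinates of the common zeros of $F$ and $G$, counted with repetition, are among the roots of $\operatorname{Res}_y(F,G)$. Write $\mathsf M$ for the Mahler measure. Expressing the resultant for $|x|=1$ as a product over the roots of $F(x,\cdot)$, we get
$$
\log\mathsf M(\operatorname{Res}_y(F,G))\le n\log\mathsf M(F)+\deg_yF\cdot\log\|G\|_1.
$$
The second coordinates are handled in the same way. Since $\sum_F\log\mathsf M(F)\le\log\|P\|_1$ and $\sum_F\mu\deg F\le2n$, we obtain $H(Z)\le Cn\log n$. The proposition gives the bound $Cn^{5/4}\log n$.

\medskip
{\em The lower bound.} We first note how to pass from approximation to interpolation. Let $t_1,\dots,t_s\in I(\tau)$ have spacing $\tau/s$, where $s$ is now arbitrary. Then $|b_{t_j}(t_i)|\ge|i-j|/(5s)$, so $\Pi_i=\prod_{j\ne i}b_{t_j}^3$ satisfies $|\Pi_i(t_i)|\ge30^{-3s}$. Multiplying the $\Pi_i$ by quadratic polynomials and adding, we can match any derivatives of orders $0,1,2$ in $[-1,1]$ at all the $t_i$ by a real power series bounded by $Cs\tau^{-2}30^{9s}$ in the unit disk. Together with the Cauchy estimates, this proves the following.

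\smallskip
$(*)$ {\em Let $\tau\in\{\alpha,\beta\}$ and $\varrho=e^{-cn\tau}$. Suppose that every real series with coefficients bounded by $\varrho^{1/2}$ can be approximated within $\varrho^5$ on $D(\tau)$. Then any derivatives of orders $0,1,2$ in $[-\varrho,\varrho]$ at $s=\lfloor cn\tau/80\rfloor$ equally spaced points of $I(\tau)$ can be matched within $\varrho^4$.}
\smallskip

Let $\mathcal E$ be balanced. We construct $P=\sum_jp_j(x)y^j$, allowing finitely many coefficients outside the square $\{0,\dots,n\}^2$ to be prescribed arbitrarily in $[-A,A]$. By Lemma \ref{round} and $(*)$, there are $\rho=e^{-c\sqrt n}$ and at least $c\sqrt n$ points $t_i$ with the following property. In each row $j\le n$, the numbers $p_j^{(k)}(t_i)$, $k=0,1,2$, can be placed within $\rho^4$ of any targets in $[-\rho,\rho]$.

Put $t=1-2\beta$, $N=\lfloor\log(1/\rho)/(6\beta)\rfloor\asymp n^{3/4}$, and
$$
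\Psi(y)=\bigl(b_t(y)/b_t(0)\bigr)^N=1+\sum_{j\ge1}\Psi_jy^j.
$$
In the unit disk $|\Psi|\le\rho^{-1/2}$ and $|\Psi'|\le N\beta^{-1}\rho^{-1/2}$, so $\sum_j|\Psi_j|\le\rho^{-1}$. On $D(\beta)$ we have $|\Psi|\le e^{-N/100}$ by \eqref{blaschke}.

For each pair $(i,k)$, let a real series $W(y)=\sum_jW_jy^j$ with $|W_j|\le\rho/2$ be given. We choose the rows $j=0,\dots,n$ successively, with the targets
$$
W_j+\sum_{l=1}^j\Psi_le_{j-l},
$$
where $e_j$ is $p_j^{(k)}(t_i)$ minus its target. By induction, the targets lie in $[-\rho,\rho]$ and $|e_j|\le\rho^4$.

The series $\partial_x^kP(t_i,y)-W(y)$ and $\Psi(y)\sum_{j\le n}e_jy^j$ agree up to degree $n$, and their remaining coefficients are $n^{O(1)}$. Hence
$$
|\partial_x^kP(t_i,y)-W(y)|\le e^{-cn^{3/4}}\qquad\text{on }D(\beta)
$$
for all $(i,k)$ simultaneously.

A second application of $(*)$ gives $\varrho=e^{-cn^{3/4}}$ and a $\frac1n$-separated grid of at least $cn^{5/4}$ points of $I(\alpha)\times I(\beta)$. At these points all derivatives of $P$ of order at most $2$ can be placed within $\varrho^4$ of any targets in $[-\varrho,\varrho]$. The third derivatives are $n^{O(1)}$ near the grid.

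At each grid point, ask for the value $-\varrho^{7/2}$, the gradient $0$, and the Hessian $\varrho\,\mathrm{Id}$. In the disk of radius $\varrho^{9/8}$ about this point, the Hessian is then at least $\frac\varrho2\mathrm{Id}$. The polynomial is negative at the center and at least $\frac14\varrho^{13/4}-O(\varrho^{7/2})>0$ on the boundary. So the zero set in each disk is a smooth convex oval. For a projective curve of degree $n$, we use this construction with $\lfloor n/2\rfloor$ in place of $n$ and let the other coefficients be $1$.

Finally, ask for two polynomials with the values $0$ and the gradients $(\varrho,0)$ and $(0,\varrho)$ at all grid points. Then $z\mapsto z-(P_1(z),P_2(z))/\varrho$ is a contraction of each of the same disks into itself. This gives $cn^{5/4}$ nondegenerate solutions and completes the proof of Theorem \ref{curves}.

\section*{Appendix}

Here we prove Lemma \ref{shatter}, following the counting argument of \cite{ABCH}. Call a subset of $\mathcal N$ with a far pair attached to each of its points a {\em frame}. Say that $\mathcal C$ {\em shatters} the frame if it realizes all choices from these pairs. Let $T(\mathcal C)$ be the number of shattered frames, including the empty one, and put $q=3|\mathcal N||\Sigma|^2$. We show by induction on $|\mathcal C|$ that
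$$
T(\mathcal C)\ge|\mathcal C|^{1/\log_2q}.
$$

This is clear if $|\mathcal C|=1$. Otherwise, form at least $|\mathcal C|/3$ disjoint pairs of members. At least $|\mathcal C|/q$ of these pairs take the same two far values $\mathbf a,\mathbf b$ at the same point $p$. Let $\mathcal C_{\mathbf a}$ and $\mathcal C_{\mathbf b}$ be the subfamilies with these values at $p$.

A frame shattered by either subfamily is shattered by $\mathcal C$ and does not contain $p$. If it is shattered by both, then $\mathcal C$ also shatters its extension by $p$ and $\{\mathbf a,\mathbf b\}$. Therefore
$$
T(\mathcal C)\ge T(\mathcal C_{\mathbf a})+T(\mathcal C_{\mathbf b})\ge2(|\mathcal C|/q)^{1/\log_2q}=|\mathcal C|^{1/\log_2q}.
$$
There are at most $q^k$ frames with at most $k$ points. So some shattered frame has at least $\log_2|\mathcal C|/\log_2^2q$ points.

\end{document}
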